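\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gh}{\mathfrak h}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A direct proof of Tenenbaum's effective comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiplicative functions, comparison theorems, effective
mean-value estimates, Wirsing's theorem, Lipschitz estimates,
replacement method}
\subjclass[2020]{Primary 11N37; secondary 11N56, 11N64}

\begin{document}

\begin{abstract}
Let $f$ and $r$ be multiplicative functions with $|f|\le r$. Tenenbaum
has obtained an effective formula for the ratio of their mean-values
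when $f(p)/p^{i\tau}$ is close to $r(p)$ on average, as a consequence of
two earlier effective mean-value theorems. We give a short proof that
uses neither of them. The Euler factors are exchanged one at a time, and
all the exchanges are controlled by a single $L^1$-estimate involving $r$
alone. The error term is preserved, and two of the hypotheses turn out to
be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Wirsing \cite{Wi67} and Hal\'asz \cite{Ha68}, it has
been customary to study the sum
\[
M(x;f):=\sum_{n\le x}f(n)
\]
of a complex multiplicative function $f$ by comparing it with $M(x;r)$,
where $r$ is multiplicative and $|f|\le r$. Elliott
\cite[th.~2 and~4]{El17} showed that such a comparison holds
asymptotically when the averages of $r(p)$ are merely bounded from below.
This note concerns the effective theorem of this kind proved by Tenenbaum
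in \cite{Te25}.

The letter $p$ always stands for a prime. Let $\mathcal M(A,B)$ be the
class of multiplicative functions $f$ such that
\[
\sup_p|f(p)|\le A,\qquad
\sum_{p,\,\nu\ge2}\frac{|f(p^\nu)|\log p^\nu}{p^\nu}\le B.
\]
Throughout, the parameters satisfy
\[
0<\gb<\tfrac12,\quad A\ge2\gb,\quad B>0,\quad x\ge\e^4,\quad
1/\sqrt{\log x}<\eps\le\tfrac12,\quad \tau\in\mathbb R,
\]
and we put
\[
\eps_1:=\sqrt\eps,\quad \gh:=\frac{1-\gb}{\gb},\quad
\beta_0:=1-\frac{\sin(2\pi\gb/A)}{2\pi\gb/A},\quad
\delta_0:=\tfrac13\gb\beta_0,\quad f_\tau(n):=\frac{f(n)}{n^{i\tau}}.
\]
Set $w_f:=1$ for real $f$ and $w_f:=\frac12$ otherwise, and write
\[
L:=\prod_{p\le x}\frac{\sum_{p^\nu\le x}f_\tau(p^\nu)/p^\nu}
{\sum_{p^\nu\le x}r(p^\nu)/p^\nu},
\]
where the sums include $\nu=0$.

\begin{theorem}[{Tenenbaum \cite[th.~2.1]{Te25}}]\label{T}
Let $f$, $r$ be multiplicative, with $r\in\mathcal M(2A,B)$ and
$|f|\le r$, and let $0<\delta_1\le\delta_0$. If
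\begin{align}
\sum_{y<p\le y^{1+\eps_1}}\frac{r(p)\log p}{p}&\ge4\gb\eps_1\log y
&&\big(\e^{1/\eps_1}\le y\le x^{1/(1+\eps_1)}\big),\label{dens}\\
\sum_{x^\eps<p\le y}\frac{\{r(p)-\re f_\tau(p)\}^{\gh}\log p}{p}
&\ll\eps^{\delta_1\gh}\log y&&(x^\eps<y\le x),\label{close}
\end{align}
then, with $\delta:=w_f\delta_1$,
\begin{equation}\label{main}
M(x;f)=\frac{x^{i\tau}L}{1+i\tau}M(x;r)+O\big(\eps^\delta M(x;r)\big).
\end{equation}
The implied constant depends only on $A$, $B$, $\gb$, $\tau$ and the
constant in \eqref{close}.
\end{theorem}

The statement in \cite{Te25} carries two further hypotheses, left out here
because we shall not need them. The first bounds
$\sum_{p\le x}\{r(p)-\re f_\tau(p)\}/p$ by a specified multiple of
$\log(1/\eps)$. The second asks that the part $p>x^\eps$ of this sum be
$\ll\eps^{\delta_1}$, or else that $r(p)\ge4\gb$ for $x^\eps\le p\le x$.
Theorem~\ref{T} thus covers both versions of the original result.

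Tenenbaum's proof rests on two of the main theorems of his memoir
\cite{Te17}: an effective asymptotic formula of Wirsing type, and an
effective comparison theorem for $\tau=0$. He factors $r$ as a convolution
in which one factor has a regular average on the primes, evaluates the
mean-value of that factor, and carries the result through the convolution
and a partial integration.

The proof below needs no such factorization and no asymptotic formula for
any mean-value. Apart from Plancherel's formula, it quotes only two facts.
One is the prime number theorem in the form
\begin{equation}\label{pnt}
\sum_{p\le\e^u}\frac{\log p}{p}=u+C+O\Big(\frac1{(1+u)^2}\Big)
\qquad(u\ge0),
\end{equation}
with $C$ an absolute constant. The other is the elementary inequality
\cite[th.~01]{HT88}
\begin{equation}\label{ht}
M(z;r)\ll_{A,B}\frac z{\log z}\sum_{n\le z}\frac{r(n)}n
\qquad\big(z\ge2,\ r\in\mathcal M(2A,B),\ r\ge0\big).
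\end{equation}

The idea is to pass from $Lr$ to $f_\tau$ by changing one Euler factor at
a time, the primes up to $x^\eps$ being treated as a single factor. The
normalization by $L$ makes each change a convolution with a measure of
total mass zero. Its effect is small in $L^1$, because the mean-value of
the remaining part of $r$ hardly changes under translation in the
logarithmic variable. The factors already changed are harmless, since they
act as contractions once normalized.

The ingredients have well-known sources. The exchange is modelled on
Lindeberg's proof of the central limit theorem \cite{Li22}. Relation
\eqref{wir} is the one underlying \cite{Wi67}. Lemma~\ref{shift} is proved
by Hal\'asz's method, with a varying abscissa as in Montgomery
\cite{Mo78}. It is an $L^1$-variant of the Lipschitz estimates of Elliott
\cite{El89} and of Granville \& Soundararajan \cite{GS03}, from which we
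borrow the use of the factor $1-\e^{-hs}$. Pointwise versions sensitive to
the size of $|f(p)|$ appear in \cite[\S5]{MR20} and \cite[th.~3.6]{Ma21},
and slow variation is used to split off small primes in \cite[\S4]{GS01}.
Lemma~\ref{primes} is an inequality of a standard type; compare
\cite{Te17} and \cite[lemma~5.1]{MR20}.

\section{A comparison theorem with no condition on small primes}

We shall establish the following statement, in which $f$ is only required
to be dominated by $r$. Theorem~\ref{T} is deduced from it at the end of
Section~\ref{end}.

\begin{theorem}\label{G}
Let $f$, $r$ be multiplicative, with $r\in\mathcal M(2A,B)$ and
$|f|\le r$. Assume \eqref{dens}, and put
\[
\eta:=\eps^{\delta_0}+\sup_{x^\eps<y\le x}\bigg\{\frac1{\log y}
\sum_{x^\eps<p\le y}\frac{|r(p)-f_\tau(p)|^{\gh}\log p}{p}\bigg\}^{1/\gh}.
\]
Then, with an implied constant depending only on $A$, $B$ and $\gb$,
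\begin{equation}\label{gen}
M(x;f)=\frac{x^{i\tau}L}{1+i\tau}M(x;r)
+O\big((1+|\tau|)\,\eta\,M(x;r)\big).
\end{equation}
\end{theorem}

Until this is proved, implied constants depend at most on $A$, $B$, $\gb$.
Since $|L|\le1$ and $|M(x;f)|\le M(x;r)$, we may suppose $\eps$ small in
terms of these parameters, and in particular $\eps_1\le\frac13$. We may
also set $f(p^\nu)=r(p^\nu)=0$ for $p^\nu>x$, so that $f$ and $r$ have
finite support. Write
\[
X:=\log x,\qquad g:=f_\tau,\qquad
\kappa:=\tfrac32\delta_0=\tfrac12\gb\beta_0,
\]
and note that $\eps X>\sqrt X>1/\eps$ and $0<\kappa\le\frac12\gb<\frac14$.

For an arithmetic function $k$ of finite support, and $s=\sigma+it$, put
\[
\widehat k(s):=\sum_n\frac{k(n)}{n^{1+s}},\qquad
m_k(u):=\e^{-u}M(\e^u;k)\quad(u\in\mathbb R).
\]
Thus $m_k(u)=0$ for $u<0$, and
\begin{equation}\label{conv}
m_{k*l}(u)=\sum_n\frac{k(n)}n\,m_l(u-\log n),\qquad
\int_0^\infty m_k(u)\e^{-su}\dd u=\frac{\widehat k(s)}{1+s}
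\quad(\sigma\ge0).
\end{equation}
Let $r_{\le y}$ and $r_{>y}$ be the restrictions of $r$ to the integers
whose prime factors are all $\le y$, respectively all $>y$. Put
\[
R:=\widehat r(0),\qquad R_y:=\widehat{r_{>y}}(0),\qquad
\mu:=\eps^{\delta_0}R.
\]
From $\log n=\sum_{p^\nu\|n}\log p^\nu$ we get, for some
$C_0=C_0(A,B)\ge1$,
\begin{equation}\label{mom}
\sum_n\frac{r_{\le y}(n)\log n}{n}
\le\frac R{R_y}\sum_{p\le y,\ \nu\ge1}\frac{r(p^\nu)\log p^\nu}{p^\nu}
\le C_0\frac R{R_y}\log y\qquad(y\ge2).
\end{equation}
Hypothesis \eqref{dens} will only be used in the form
\begin{equation}\label{loc}
\sum_{y<p\le y^{1+\eps_1}}\frac{r(p)}p\ge3\gb\eps_1
\qquad\big(\exp X^{1/4}\le y\le x^{1/(1+\eps_1)}\big).
\end{equation}
Our first lemma collects three routine estimates.

\begin{lemma}
For $k=g$ or $k=r$, we have
\begin{align}
\sum_{\e^u<p\le x}\frac{r(p)}p&\ge2\gb\log\frac Xu-O(1)
&&(1\le u\le X),\label{tail}\\
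|m_k(u)|&\ll\frac RX\Big(\frac X{1+u}\Big)^{1-2\gb}\ll\mu
&&(0\le u\le X),\label{up}\\
u\,m_k(u)&=\sum_p\frac{k(p)\log p}p\,m_k(u-\log p)+O(\mu)
&&(0\le u\le X).\label{wir}
\end{align}
\end{lemma}

\begin{proof}
For $u\ge X^{1/4}$, summing \eqref{loc} over consecutive intervals gives
\eqref{tail} with $3\gb$ in place of $2\gb$. For smaller $u$, the sum is
therefore at least $\frac94\gb\log X-O(1)$. This proves \eqref{tail}, and
hence
\begin{equation}\label{mass}
\sum_{n\le\e^u}\frac{r_{>y}(n)}n\le\frac{R_y}{R_{\e^u}}
\ll R_y\Big(\frac uX\Big)^{2\gb}\qquad(1\le u\le X,\ 1\le y\le\e^u).
\end{equation}
The case $y=1$ and \eqref{ht} give \eqref{up}, since
$X^{-2\gb}\le\eps^{\delta_0}$.

Finally, let $z=\e^u$. We have
\[
M(z;k)\log z=\int_1^zM(v;k)\frac{\mathrm dv}v
+\sum_{p,\,\nu\ge1}k(p^\nu)\log p^\nu
\sum_{n\le z/p^\nu,\ p\nmid n}k(n).
\]
By \eqref{up}, the integral and the terms with $\nu\ge2$ contribute
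$O(\mu z)$. Dropping the condition $p\nmid n$ when $\nu=1$ costs
$\ll\mu z\sum_{p,\,j\ge1}r(p^j)(\log p)/p^{j+1}\ll\mu z$. This is
\eqref{wir}.
\end{proof}

\section{Slow variation in mean}

This section involves the function $r$ only. For $h\ge0$, write
\[
\|\varphi\|:=\int_{-\infty}^X|\varphi(u)|\dd u,\qquad
\nabla_h\varphi(u):=\varphi(u)-\varphi(u-h).
\]
Translation to the right does not increase $\|\cdot\|$.

\begin{lemma}\label{primes}
If $1\le V\le X$, $\sigma\ge0$, $|s|\ge1/V$ and $|t|\le V$, then
\[
\sum_{\e^V<p\le x}\frac{r(p)\{1-\re p^{-s}\}}p\ge\kappa\log\frac XV-O(1).
\]
\end{lemma}

\begin{proof}
If $\sigma\ge1/(2V)$, then $\sum_{p>\e^V}p^{-1-\sigma}\ll1$ and
\eqref{tail} suffices. Otherwise $1/(2V)\le|t|\le V$. Put
$\alpha:=\pi\gb/A\le\frac12\pi$ and
$\psi(\theta):=\max(0,\cos\theta-\cos\alpha)$. As $\cos\alpha\ge0$, we have
\[
r(p)\{1-\re p^{-s}\}\ge(1-\cos\alpha)\,r(p)-2A\,\psi(t\log p).
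\]
The function $\psi$ is periodic and Lipschitz, with mean
$(\sin\alpha-\alpha\cos\alpha)/\pi$. Partial summation from \eqref{pnt}
hence yields
\[
\sum_{\e^V<p\le x}\frac{\psi(t\log p)}p
=\int_V^X\psi(tu)\frac{\mathrm du}u+O(1)
=\frac{\sin\alpha-\alpha\cos\alpha}\pi\log\frac XV+O(1).
\]
Together with \eqref{tail}, this proves the required bound with
$2\gb(1-\alpha^{-1}\sin\alpha)$ in place of $\kappa$. This constant is at
least $\kappa$, as one sees by averaging
$1-\cos2\theta\le4(1-\cos\theta)$ over $0\le\theta\le\alpha$.
\end{proof}

\begin{lemma}\label{shift}
For $x^\eps\le y\le x$, $Y:=\log y$ and $h\ge0$, we have
\[
\|\nabla_hm_{r_{>y}}\|\ll
R_y\Big(\frac YX\Big)^{\delta_0}\Big(1+\frac hY\Big).
\]
\end{lemma}

\begin{proof}
By the triangle inequality we may assume $h\le Y$. Write $m:=m_{r_{>y}}$
and $F:=\widehat{r_{>y}}$. For $\sigma\ge0$, every Euler factor of $F$ is
within $\frac12$ of $1$, because $y$ is large. Therefore
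\[
|F(s)|\asymp R_y\exp\bigg\{-\sum_{y<p\le x}
\frac{r(p)\{1-\re p^{-s}\}}p\bigg\},\qquad
\frac{F'(s)}{F(s)}=-P(s)+O(1),
\]
where $P(s):=\sum_{y<p\le x}r(p)p^{-1-s}\log p$.

Let $Y\le U\le X$ and $\sigma=1/U$. For $|t|\le Y$, apply
Lemma~\ref{primes} with $V:=\max(Y,1/|s|)$. As $|1-\e^{-hs}|\le2Y/V$, we
obtain
\begin{equation}\label{sup}
(1-\e^{-hs})F(s)\ll R_y\frac YV\Big(\frac VX\Big)^\kappa
\le R_y\Big(\frac YX\Big)^\kappa=:Q\qquad(|t|\le Y).
\end{equation}
For all $t$, the left-hand side is at most $2R_y$ in modulus. Moreover,
\begin{equation}\label{ms}
\int_T^{T+1}|P(\sigma+it)|^2\dd t\ll U\qquad(T\in\mathbb R).
\end{equation}
Indeed, $P(s+iT)=\widehat k(s)$ for a function $k$ with $m_k\ll1$, by
Chebyshev's bound. Plancherel's formula and \eqref{conv} then give
$\int_{\mathbb R}|\widehat k(s)/(1+s)|^2\dd t\ll1/\sigma$, whence
\eqref{ms}.

Now consider $E(u):=um(u)-(u-h)m(u-h)$. Its Laplace transform is
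\[
-(1-\e^{-hs})\Big(\frac{F(s)}{1+s}\Big)'
\ll|(1-\e^{-hs})F(s)|\,\frac{1+|P(s)|}{1+|t|}.
\]
We apply Plancherel's formula and split the line into unit intervals.
Since $1/Y\le Y/X$, estimates \eqref{sup} and \eqref{ms} give
\[
\int_0^U|E(u)|^2\dd u\ll U\big(Q^2+R_y^2/Y\big)\ll UQ^2.
\]
We have $u\nabla_hm(u)=E(u)-hm(u-h)$, while \eqref{mass} implies
$\int_0^Um(u)\dd u\ll R_y(U/X)^\kappa$. By the Cauchy--Schwarz inequality,
it follows that
\[
\int_{U/2}^U|\nabla_hm(u)|\dd u
\ll Q+\frac YUR_y\Big(\frac UX\Big)^\kappa\ll Q.
\]
The range $u\le Y$ contributes at most $2\int_0^Ym(u)\dd u\ll Q$ to
$\|\nabla_hm\|$. Summing over $U=X/2^j\ge Y$, we get
$\|\nabla_hm\|\ll Q\log(2X/Y)$, which suffices since $\kappa>\delta_0$.
\end{proof}

\section{Exchange of Euler factors}

We compare $g$ with $Lr$ first in mean and then at a point. Given
$0\le h\le\frac12X$, put
\[
\Delta(u):=m_g(u-h)-Lm_r(u),\qquad \eta_h:=\eta+(h/X)^{\delta_0}.
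\]

\begin{lemma}\label{swap}
We have $\|\Delta\|\ll\eta_hR$.
\end{lemma}

\begin{proof}
Clearly $\|\Delta\|\le\|m_{g-Lr}\|+\|\nabla_hm_r\|$. Choose $y$ with
$\log y=\max(h,\eps X)$ and write $r=r_{\le y}*r_{>y}$. Then \eqref{conv}
and Lemma~\ref{shift} give $\|\nabla_hm_r\|\ll\eta_hR$. It remains to show
that $\|m_{g-Lr}\|\ll\eta R$.

Let $y_0:=x^\eps$, and let $y_1<\dots<y_J$ be the primes in $]x^\eps,x]$.
Let $g_0$, $r_0$ be the restrictions of $g$, $r$ to the integers with no
prime factor exceeding $y_0$. For $j\ge1$, let $g_j$, $r_j$ be their
restrictions to $\{y_j^\nu:\nu\ge0\}$. Put
\[
\ell_j:=\widehat{g_j}(0)/\widehat{r_j}(0),\qquad k_j:=g_j-\ell_jr_j.
\]
Then $|\ell_j|\le1$, $L=\ell_0\cdots\ell_J$, and we have the telescoping
identity
\begin{equation}\label{tele}
g-Lr=\sum_{0\le j\le J}\ell_{j+1}\cdots\ell_J\;
g_0*\dots*g_{j-1}*k_j*r_{>y_j}.
\end{equation}
The key point is that $\widehat{k_j}(0)=0$, so that \eqref{conv} may be
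written as
\[
m_{k_j*r_{>y_j}}=-\sum_n\frac{k_j(n)}n\,\nabla_{\log n}m_{r_{>y_j}}.
\]
Convolution with $g_i$ multiplies the norm by at most $\widehat{r_i}(0)$.
Thus \eqref{tele} and Lemma~\ref{shift} yield
\begin{equation}\label{sumK}
\|m_{g-Lr}\|\ll R\sum_{0\le j\le J}
\Big(\frac{\log y_j}X\Big)^{\delta_0}K_j,\qquad
K_j:=\frac1{\widehat{r_j}(0)}\sum_n\frac{|k_j(n)|}n
\Big(1+\frac{\log n}{\log y_j}\Big).
\end{equation}

Since $|k_0|\le2r_0$, we have $K_0\ll1$ by \eqref{mom}. The term $j=0$ of
the sum is therefore $\ll\eps^{\delta_0}$. For $j\ge1$ and $p=y_j$, write
$k_j=(g_j-r_j)+(1-\ell_j)r_j$, and note that
$|1-\ell_j|\le\sum_\nu|g(p^\nu)-r(p^\nu)|/p^\nu$. As $\log p>1/\eps$, we get
\[
K_j\ll\sum_{\nu\ge1}\frac{\nu\,|g(p^\nu)-r(p^\nu)|}{p^\nu}
\le\frac{|g(p)-r(p)|}p
+2\eps\sum_{\nu\ge2}\frac{r(p^\nu)\log p^\nu}{p^\nu}.
\]
Summed over $p$, the last term is $O(\eps)$. By H\"older's inequality,
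\[
\sum_{x^\eps<p\le y}\frac{|g(p)-r(p)|\log p}p\ll\eta\log y
\qquad(x^\eps<y\le x).
\]
Hence, for each integer $i\ge0$, the terms $|g(p)-r(p)|/p$ with
$X/2^{i+1}<\log p\le X/2^i$ contribute $\ll\eta2^{-i\delta_0}$ to the sum
over $j$ in \eqref{sumK}. That sum is thus $\ll\eta$.
\end{proof}

\begin{lemma}\label{point}
For $0\le h\le\frac12X$, we have $m_g(X-h)=Lm_r(X)+O(\eta_hR/X)$.
\end{lemma}

\begin{proof}
Apply \eqref{wir} to $g$ at $X-h$ and to $r$ at $X$. Since
$h\,m_g(X-h)\ll hR/X$, we get
\begin{align*}
X\Delta(X)={}&\sum_{p\le x}\frac{g(p)\log p}p\,\Delta(X-\log p)\\
&+L\sum_{p\le x}\frac{\{g(p)-r(p)\}\log p}p\,m_r(X-\log p)+O(\eta_hR).
\end{align*}
Call the two sums $S_1$ and $S_2$.

For $k=g$ or $r$ and $u\le X$, the jumps of $m_k$ in $[u-1,u]$ have total
size at most $\e\,m_r(u)$, and $m_k'=-m_k$ between jumps. By \eqref{up},
$|\Delta|$ therefore has supremum and total variation $O(\mu)$ on each such
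interval. Partial summation from \eqref{pnt} and Lemma~\ref{swap} now give
\[
S_1\ll\sum_{p\le x}\frac{\log p}p|\Delta(X-\log p)|
=\|\Delta\|+O\Big(\sum_{j\ge1}\frac{\mu}{j^2}\Big)\ll\eta_hR.
\]

By \eqref{up}, the primes $p\le x^\eps$ contribute $O(\eps R)$ to $S_2$.
To the others we apply \eqref{up} and H\"older's inequality. The exponent
conjugate to $\gh$ is $(1-\gb)/(1-2\gb)$, so their contribution is
\[
\ll\frac RX\,\eta X^{1/\gh}\bigg\{\sum_{p\le x}\frac{\log p}p
\Big(\frac X{1+X-\log p}\Big)^{1-\gb}\bigg\}^{1-1/\gh}\ll\eta R.
\qedhere
\]
\end{proof}

\section{Completion of the proofs}\label{end}

We first need the lower bound
\begin{equation}\label{low}
m_r(X)\gg R/X.
\end{equation}
In \cite[lemma~2.2]{Te25} it is derived from the theorems of \cite{Te17}.
Here it follows on estimating
\[
S:=\sum_{x^{1-\eps_1}<n\le x}\frac{r(n)}n
\]
in two ways. Lemma~\ref{point} applies to $g=r$, with $L=1$ and
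$\eta=\eps^{\delta_0}$. By partial summation, we thus have
\[
S\le m_r(X)+\int_0^{\eps_1X}m_r(X-h)\dd h
\le2\eps_1Xm_r(X)+O\big(\eps_1^{1+\delta_0}R\big).
\]
On the other hand, for $d\le x^{1/3}$ define $z$ by $z^{1+\eps_1}=x/d$, so
that $z\ge\max(\sqrt x,x^{1-\eps_1}/d)$. The integers $dp$ with
$z<p\le x/d$ are distinct and are counted in $S$. Take $y:=x^{1/(6C_0)}$,
so that $R_y\ll1$. Then \eqref{loc} and \eqref{mom} give
\[
S\ge3\gb\eps_1\sum_{d\le x^{1/3}}\frac{r(d)}d
\ge3\gb\eps_1\sum_d\frac{r_{\le y}(d)}d\Big(1-\frac{3\log d}X\Big)
\ge\frac{3\gb\eps_1R}{2R_y}\gg\eps_1R.
\]
Since $\eps$ is small, the two estimates imply \eqref{low}.

\begin{proof}[Proof of Theorem~\ref{G}]
As $f(n)=g(n)n^{i\tau}$, partial summation gives
\[
\frac{M(x;f)}{x^{1+i\tau}}
=m_g(X)-i\tau\int_0^\infty\e^{-(1+i\tau)h}\,m_g(X-h)\dd h.
\]
The difference $m_g(X-h)-Lm_r(X)$ is $O(\eta R/X)$ for $h\le\eps X$, by
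Lemma~\ref{point}, and is $O(\eta R)$ for all $h\ge0$, by \eqref{up}. Since
$\e^{-\eps X}\ll1/X$, the right-hand side equals
\[
\frac{Lm_r(X)}{1+i\tau}+O\Big((1+|\tau|)\frac{\eta R}X\Big).
\]
In view of \eqref{low}, this is \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}]
Constants may now also depend on $\tau$ and on the constant in
\eqref{close}. Formula \eqref{main} is trivial if $\eps^\delta\gg1$, so we
may assume $\eps$ small.

In all cases we have
$|r(p)-g(p)|^2\le2r(p)\{r(p)-\re g(p)\}$. Hence \eqref{close} and the
Cauchy--Schwarz inequality give $\eta\ll\eps^{\delta_1/2}$. If $f$ is real
and $\tau=0$, then $|r(p)-g(p)|=r(p)-\re g(p)$, and so
$\eta\ll\eps^{\delta_1}$. Theorem~\ref{G} therefore implies \eqref{main},
except when $f$ is real and $\tau\ne0$.

In that last case,
\[
r(p)-\re g(p)\ge r(p)\{1-|\cos(\tau\log p)|\}
\ge\tfrac14r(p)\{1-\cos(2\tau\log p)\}.
\]
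For small $\eps$, Lemma~\ref{primes} applies with $s=2i\tau$ and
$V=\eps X>1/\eps$. It gives the first inequality in
\[
\log(1/\eps)\ll\sum_{x^\eps<p\le x}\frac{r(p)-\re g(p)}p
\ll\eps^{\delta_1}\log(1/\eps),
\]
and the second follows from \eqref{close} by H\"older's inequality and
partial summation. Thus $\eps^{\delta_1}\gg1$, and \eqref{main} holds
trivially.
\end{proof}

\end{document}
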